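\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cA}{{\cal A}}
\newcommand{\tL}{\tilde L}
\newcommand{\tS}{\tilde S}
\newcommand{\ve}{\varepsilon}

\begin{document}

\begin{center}
{\Large\bf Optimal matter profiles for kaon regeneration}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
We maximize the coherent $K_L\to K_S$ transition probability over all regenerators, of any length and density profile, that can be built from a given set of materials. Decay, absorption and CP violation are included. Regeneration is treated to all orders, under an explicit inequality between the regeneration and absorption strengths. We prove that no profile exceeds the best homogeneous slab by more than a factor of 3.1, and that for a single material no profile exceeds it at all. If $n$ materials are available and they are not too transparent, an optimal regenerator has at most $2n-1$ layers and never contains the pattern $abab$, so periodic stacks are never optimal. For materials with a common regeneration phase we find the optimal sequence of layers explicitly. With the empirical scaling laws for the amplitudes, the best aluminum--tungsten regenerator between a few GeV/$c$ and about 37~GeV/$c$ is one layer of aluminum followed by one layer of tungsten.
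\end{abstract}

\noindent{\it PACS:} 13.75.Jz; 14.40.Df; 02.30.Yy

\noindent{\it Keywords:} kaon regeneration; parametric resonance; optimal control

\bigskip

A suitably tuned modulation of the matter density can drive a neutrino flavour transition to completion, although the mixing stays small along the whole path \cite{ETC,Akh}. This parametric resonance shows that the arrangement of a medium can be more important than the strength of its potential.

The regeneration of $K_S$ mesons in a $K_L$ beam \cite{Good,BLS} is also a two-state transition induced by matter. Akhmedov, Barroso and Ker\"anen \cite{ABK} asked whether it can be enhanced in the same way. They obtained the evolution operator of a periodic stack of two materials. In numerical examples with aluminum and tungsten, they found that decay and absorption wash out the resonance. They also found that subdividing a two-layer regenerator can increase its yield. Their results therefore leave open how much could be gained with other thicknesses, with more materials or with non-periodic profiles.

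The design studies known to us consider the material, thickness and position of homogeneous regenerators \cite{Quinn,Filip}. For neutrinos, Lunardini and Smirnov \cite{LS} compared the known enhancement mechanisms and found that a uniform medium at the resonance density needs the least matter. Optimal control methods have been applied to non-Hermitian qubits \cite{LW} and to layered optical cavities \cite{KKV}. We know of no optimization of a kaon regenerator over all profiles.

In this letter we carry out such an optimization. We first bound the gain of an arbitrary regenerator over the best slab. We then determine the structure of the optimum for one material, for several materials, and for materials with a common regeneration phase. These are the results (i)--(iv) below. They are obtained analytically and without expanding in the regeneration amplitude.

We assume CPT invariance and consider the coherent forward propagation of kaons of mass $m$ and momentum $p_K$. The vacuum eigenstates $|K_{L,S}\rangle=p|K^0\rangle\pm q|\bar K^0\rangle$ have eigenvalues $\mu_{L,S}=m_{L,S}-i\Gamma_{L,S}/2$. A medium with $N$ nuclei per unit volume adds the potentials $V=-2\pi Nf/m$ and $\bar V=-2\pi N\bar f/m$, where $f$ and $\bar f$ are the $K^0$ and $\bar K^0$ forward amplitudes \cite{BLS}. The state $L|K_L\rangle+S|K_S\rangle$ has flavour components $p(L+S)$ and $q(L-S)$, so in proper time $t$
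\begin{equation}
i\frac{d}{dt}\begin{pmatrix}L\\S\end{pmatrix}=
\begin{pmatrix}\mu_L+\frac12(V+\bar V)&\frac12(V-\bar V)\\[2pt]
\frac12(V-\bar V)&\mu_S+\frac12(V+\bar V)\end{pmatrix}
\begin{pmatrix}L\\S\end{pmatrix}.
\end{equation}
The parameters $p$ and $q$ have cancelled, and CP violation plays no further role. Let $\Delta\Gamma=\Gamma_S-\Gamma_L$, and let a prime denote the derivative with respect to $\tau=\Delta\Gamma\,t/2$. After removing a common phase we have
\begin{equation}\label{evol}
L'=-(\gamma+a)L+gS,\qquad S'=-(\gamma+a+\lambda)S+gL,
\end{equation}
where
\begin{equation}
\lambda=1-ix=|\lambda|e^{-i\phi},\qquad x=\frac{2(m_L-m_S)}{\Delta\Gamma},\qquad \gamma=\frac{\Gamma_L}{\Delta\Gamma},
\end{equation}
\begin{equation}\label{ag}
a=N\sigma_T\Lambda,\qquad g=\frac{2\pi iN\Lambda(f-\bar f)}{p_K},\qquad \Lambda=\frac{p_K}{m\Delta\Gamma}.
\end{equation}
Here we used the optical theorem, and $\sigma_T$ is the mean of the $K^0$ and $\bar K^0$ total cross sections. Thus $a$ is essentially the $K_S$ decay length divided by the interaction length. The measured values are $x=0.95$ and $\gamma=1.75\times10^{-3}$ \cite{PDG}. All our estimates hold for $0.945\le x\le0.955$ and $0.0017\le\gamma\le0.0018$. In this range
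\begin{equation}\label{num}
|\lambda|<1.383,\qquad \frac{\pi}{x}>3.28,\qquad e^{\pi/x}>26.8,\qquad
\frac{e^{(\pi+\phi)/x}}{\sin\phi}>86 .
\end{equation}

Suppose that $n$ materials are available. At their full densities they are described by distinct pairs $(a_j,g_j)$ with $a_j>0$ and $g_j\ne0$. The index $j=0$ denotes the vacuum, $a_0=g_0=0$. A regenerator consists of a length $T$ and of measurable fractions $u_j(\tau)\ge0$, with $\sum_{j=0}^nu_j=1$, which give
\begin{equation}
a(\tau)=\sum_ju_j(\tau)a_j,\qquad g(\tau)=\sum_ju_j(\tau)g_j,\qquad 0\le\tau\le T .
\end{equation}
This includes all stacks, gaps, mixtures and continuously varying densities. With $L(0)=1$ and $S(0)=0$, the transition amplitude is $\cA=S(T)$. As in ref.~\cite{ABK}, the transition probability is $P=|\cA|^2$. We write $P_{\max}$ for its supremum over all regenerators, and $P_{\rm slab}$ for its maximum over single slabs of one material at full density.

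The set of materials enters our estimates through
\begin{equation}
\ve=\max_{j\ge1}|g_j|,\qquad \beta=\max_{j\ge1}\frac{|g_j|}{a_j},\qquad
r=\max_{j\ge1}\frac{|g_j|}{a_j+\gamma+\frac12}.
\end{equation}
Throughout the letter we assume
\begin{equation}\label{condA}
\theta\equiv\ve\beta\le\tfrac14 .
\end{equation}
For one material this reads $|g|^2\le a/4$. We compare it with nuclear data at the end.

Let us begin with bounds that hold for every profile. Eq.~(\ref{condA}) gives $|g(\tau)|^2\le a(\tau)/4$. Since $4|g||L||S|-2|S|^2\le2|g|^2|L|^2$, every solution of Eq.~(\ref{evol}) obeys
\begin{equation}\label{norm}
\left(|L|^2+|S|^2\right)'\le-2\left(\gamma+\tfrac34a\right)\left(|L|^2+|S|^2\right).
\end{equation}
In particular, no element of an evolution matrix exceeds one in modulus. For our initial state we also have
\begin{equation}\label{Sb}
|S|'\le-(1+\gamma+a)|S|+|g||L|,\qquad\mbox{and hence}\qquad |S|\le\ve(1-e^{-\tau}).
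\end{equation}
Put $b=\gamma+a$ and $Z=\int_0^\tau b\,d\tau'$, so that $|g|\le r(b+\frac12)$ and $|L|\le e^{-3Z/4}$. The function $\bar S=r(4e^{-3Z/4}-\frac72e^{-Z})$ satisfies $\bar S'=b(re^{-3Z/4}-\bar S)$ and $\bar S\ge\frac r2e^{-3Z/4}$. Therefore
\begin{equation}
\bar S'\ge-(1+b)\bar S+r(b+\tfrac12)e^{-3Z/4},
\end{equation}
and comparison with Eq.~(\ref{Sb}) gives $|S|\le\bar S$. The maximum of $\bar S$ is at $e^{Z/4}=7/6$, where $\bar S=(6/7)^3r<0.63\,r$.

A slab of thickness $\ell$ has the standard amplitude \cite{Good}
\begin{equation}\label{slab}
\cA=g\,e^{-(a+\gamma+\lambda/2)\ell}\,\frac{\sinh\Omega\ell}{\Omega},\qquad \Omega^2=\frac{\lambda^2}{4}+g^2 .
\end{equation}
Choose $\ell=1/(a+\gamma+\frac12)$. Because $x<1$, we have $\re(\Omega^2\ell^2)\ge-a\ell^2/4\ge-1/8$, and so
\begin{equation}
\left|\frac{\sinh\Omega\ell}{\Omega\ell}\right|=\prod_{k\ge1}\left|1+\frac{\Omega^2\ell^2}{\pi^2k^2}\right|
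\ge1-\sum_{k\ge1}\frac{1}{8\pi^2k^2}=\frac{47}{48}.
\end{equation}
The material that defines $r$ thus gives $|\cA|\ge47r/(48e)>0.36\,r$. This proves our first result.

\begin{quote}
(i) {\it For any set of materials obeying Eq.~(\ref{condA}),
\begin{equation}\label{two}
0.36\,r<\sqrt{P_{\rm slab}}\le\sqrt{P_{\max}}<0.63\,r .
\end{equation}
In particular, $P_{\max}<3.1\,P_{\rm slab}$.}
\end{quote}

In this generality the factor 3.1 cannot be replaced by 2. To see this, take two idealized materials with $a_1\ll1\ll a_2$, and let $g_1$ and $g_2$ tend to zero at a fixed ratio. Choose $|g_2/g_1|$ so that the two best slabs have amplitudes of the same modulus $\cA_0$; then $|g_2|/a_2\simeq e\cA_0$. The amplitude of a slab of the first material is proportional to $|1-e^{-\lambda\ell}|e^{-(a_1+\gamma)\ell}$. It is largest at some $\ell\le\pi/x$, where $|L|>0.99$. Now append a layer of the second material with $a_2\ell=z=1-1/e$, and choose the phase of $g_2$ so that the two contributions add. The resulting amplitude exceeds $0.99(1+ez)e^{-z}\cA_0=0.99\,e^{1/e}\cA_0>\sqrt2\,\cA_0$.

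We now turn to the structure of the optimum. An optimal regenerator exists, by the usual compactness argument. Eq.~(\ref{norm}) gives $|\cA|\le e^{-\gamma T}$, so the lengths in a maximizing sequence are bounded. Along a subsequence the lengths converge and the fractions converge in the weak-$*$ sense. The Dyson series for $\cA$ is uniformly convergent, and it then converges term by term.

From here on we fix an arbitrary optimal regenerator. Let $\tL(\tau)$ and $\tS(\tau)$ be the amplitudes for a $K_L$ and a $K_S$, injected at $\tau$, to leave as a $K_S$. They obey
\begin{equation}\label{adj}
\tL'=(\gamma+a)\tL-g\tS,\qquad \tS'=(\gamma+a+\lambda)\tS-g\tL,
\end{equation}
with $\tL(T)=0$ and $\tS(T)=1$. At every $\tau$ one has $\cA=\tL L+\tS S$. We define
\begin{equation}
w=\frac{\tS S}{\cA},\qquad y=\frac{\tS L}{\cA},\qquad v=\frac{\tL S}{\cA},\qquad M=y+v,\qquad D=y-v .
\end{equation}
Then $w(0)=0$, $w(T)=1$ and $v(0)=v(T)=0$. Eqs.~(\ref{evol}) and (\ref{adj}) give
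\begin{equation}\label{wyv}
w'=gD,\qquad y'=\lambda y+g(2w-1),\qquad v'=-\lambda v-g(2w-1),
\end{equation}
and consequently
\begin{equation}\label{MD}
M'=\lambda D=\lambda M-2\lambda v,\qquad D'=\lambda D+2\lambda v+2g(2w-1).
\end{equation}

A small change of the profile produces $\delta\cA=\cA\int(M\,\delta g-\delta a)\,d\tau$. Hence
\begin{equation}
\delta\ln|\cA|=\int_0^T\sum_j\Phi_j\,\delta u_j\,d\tau,\qquad \Phi_j=\re(g_jM)-a_j .
\end{equation}
At almost every point the optimum therefore contains only those materials, vacuum included, for which $\Phi_j$ is largest. This is the form that Pontryagin's maximum principle \cite{Pont} takes here. Since the length is free, there are also two end conditions,
\begin{equation}\label{ends}
\max_j\Phi_j(0)=\gamma,\qquad \max_j\Phi_j(T)=1+\gamma .
\end{equation}
For the first, note that $(\ln|\tL|)'=\gamma+a-\re(g\tS/\tL)$ and that $\tS/\tL=M$ at $\tau=0$. If the maximum were below $\gamma$, removing a thin front slice would increase the amplitude. If it were above $\gamma$, adding one would do so. The second condition follows in the same way from $(\ln|S|)'=\re(gL/S)-1-\gamma-a$, since $L/S=M$ at $\tau=T$.

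These conditions are local, and global optimality gives more. If the regenerator is cut at $\tau$, its two pieces are regenerators with amplitudes $S(\tau)$ and $\tL(\tau)$. Neither can exceed $|\cA|$ in modulus. Since $1-w=\tL L/\cA$, it follows that
\begin{equation}\label{cut}
|w|\le|\tS|\le1,\qquad |1-w|\le|L|\le1,\qquad |v|\le|S| .
\end{equation}
In particular, $|2w-1|^2=2|w|^2+2|1-w|^2-1\le3$.

These inequalities fix the shape of the curve $M(\tau)$ in the complex plane. Eq.~(\ref{ends}) implies $|y(0)|=|M(0)|>1/\beta\ge4\ve$, and Eq.~(\ref{wyv}) implies $|y|'\ge|y|-\sqrt3\,\ve$. Hence $|y|$ is increasing. Integrating, and using Eq.~(\ref{Sb}) to bound $v$, we find
\begin{equation}
|y|\ge\frac1\beta+2.26\,\ve s,\qquad |v|\le\frac{\ve s}{1+s},\qquad s=e^\tau-1 .
\end{equation}
It follows that
\begin{equation}\label{size}
|M|,\ |D|\ \ge\ |y|-|v|\ \ge\ 1/\beta\ \ge\ 4|v| .
\end{equation}
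Eq.~(\ref{MD}) now gives $\im(M'/M)\le-x+|\lambda|/2<0$. It also gives
\begin{align}
-|D|\im\frac{D'}{D}&\ge x|y|-(x+2|\lambda|)|v|-2\sqrt3\,\ve\nonumber\\
&\ge\ve\left(0.31+2.13s-\frac{3.73s}{1+s}\right)
=\ve\,\frac{0.31-1.29s+2.13s^2}{1+s}>0,
\end{align}
because the last numerator has a negative discriminant. Thus both $M$ and its tangent $M'=\lambda D$ turn strictly clockwise.

This rotation limits the number of interfaces. A related use of the rotation of a complex solution appears in ref.~\cite{KKV}, and the next step is a case of P\'olya's Wronskian criterion \cite{Polya}. Fix a material $j$ and write
\begin{equation}
\zeta M=h+ih_\perp,\qquad \zeta=g_j/|g_j|,
\end{equation}
so that $\Phi_j=|g_j|h-a_j$. Consider an interval on which $h>0$, and put $\xi=-h_\perp/h$ and $F=1/h$. The Wronskian $W=hh_\perp'-h_\perp h'=|M|^2\im(M'/M)$ is negative, so $\xi$ increases with $\tau$. Moreover,
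\begin{equation}
\frac{dF}{d\xi}=\frac{h'}{W},\qquad
\left(\frac{h'}{W}\right)'=-\frac{h\,|M'|^2}{W^2}\,\im\frac{D'}{D}>0 .
\end{equation}
The second relation holds almost everywhere, which suffices because $M'$ is Lipschitz. Hence $F$ is a strictly convex function of $\xi$. This has two consequences.

\begin{itemize}
\item[(a)] On an interval where $h>0$, the function $\Phi_j-\Phi_k$ has at most two zeros for each $k\ne j$, including $k=0$. Indeed, $(\Phi_j-\Phi_k)/h$ is a non-trivial linear combination of $1$, $\xi$ and $F$.
\item[(b)] Suppose that $\Phi_j\ge0$ at two points $\tau_1<\tau_2$. Then either $\Phi_j>0$ everywhere between them, or $h\le-1/\beta$ somewhere between them. If $h$ stays positive, the first alternative holds, because $\Phi_j/h=|g_j|-a_jF$ is strictly concave in $\xi$. Otherwise $\zeta M$ leaves the right half-plane and returns to it. Since it turns in one direction only, it must cross the negative real axis, where $h=-|M|\le-1/\beta$.
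\end{itemize}

The set where $h>0$ consists of finitely many intervals, and $\Phi_j$ can be maximal only within it. By (a), the maximizing index is unique except at finitely many points. The optimum is therefore a finite sequence of gaps and of pure layers at full density. Mixtures and reduced densities do not occur.

Consider first a single material, and let $a$, $g$ and $\Phi$ refer to its full density. By Eq.~(\ref{ends}), $\Phi$ is positive at both ends. If the optimum is not a single slab, there is a last maximal interval $(\tau_1,\tau_2)$ on which $\Phi<0$. This is a gap of length $d=\tau_2-\tau_1$, followed by one layer of thickness $\ell=T-\tau_2>0$. We shall derive a contradiction.

At both ends of the gap $\re(gM)=a$. By (b), $\re(gM)\le-a$ somewhere inside it. Since $|gv|\le|g|^2\le a/4$, the function $\re(gy)$ changes sign at least twice in the gap. There $y\propto e^{\lambda\tau}$, so $d>\pi/x$. In the gap $w$ is constant, and Eq.~(\ref{cut}) shows that its value $w_*$ obeys
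\begin{equation}\label{wsmall}
|w_*|\le|\tS(\tau_1)|\le e^{-d}<0.04 .
\end{equation}

On the other hand, the matter in front of the gap must contribute enough to make up for the $K_L$ mesons lost before $\tau_2$. Let $z$ be the total thickness of that matter, and let $c=\gamma+3a/4$. Eqs.~(\ref{norm}) and (\ref{Sb}) give
\begin{equation}
|L(\tau_2)|\le e^{-\gamma d-cz},\qquad
|S(\tau_1)|\le|g|\min\left(1,\frac{1-e^{-cz}}{c}\right).
\end{equation}
From $|1-w_*|\le|L(\tau_2)|$ we then obtain
\begin{equation}
|w_*|\ge e^{-\gamma d}\left[(e^{\gamma d}-1)+(1-e^{-cz})\right]
\ge e^{-\gamma d}(\gamma d+c)\frac{|S(\tau_1)|}{|g|}.
\end{equation}
The first inequality shows that $w_*\ne0$, and so $S(\tau_1)\ne0$. We insert $|w_*|=e^{-(1+\gamma)d}|\tS(\tau_2)S(\tau_1)/\cA|$ and use Eq.~(\ref{num}), which gives
\begin{equation}\label{pay}
\frac{|g\tS(\tau_2)|}{|\cA|}\ge e^d\left[\gamma(d+1)+\tfrac34a\right]>0.19+20a .
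\end{equation}

In the last layer it is convenient to use $\eta=\tL/(g\tS)=(1-w)/(gy)$. Let $\eta_*=\eta(\tau_2)$. Since $|\tL|\le|\cA|$, Eq.~(\ref{pay}) implies
\begin{equation}\label{eta}
|\eta_*|<\frac{1}{0.19+20a}.
\end{equation}
Because $|y|$ increases and $|1-w|\le1$, we have $|\eta|\le|\eta_*|/|1-w_*|\le|\eta_*|/0.96$ throughout the layer. Hence, for every $a$,
\begin{equation}
|g\eta|^2\le\frac{a}{4(0.96)^2(0.19+20a)^2}\le\frac{1}{4(0.96)^2\times15.2}<0.018 .
\end{equation}
By Eq.~(\ref{adj}), $-\eta'=1+\lambda\eta-g^2\eta^2$ and $\eta(T)=0$. Integration gives
\begin{equation}\label{ric}
\left|\eta_*-\int_0^\ell e^{\lambda\tau}d\tau\right|\le0.018\,(e^\ell-1).
\end{equation}
The modulus of the integral lies between $(e^\ell-1)/|\lambda|$ and $e^\ell-1$. Therefore
\begin{equation}\label{etasize}
0.705\,(e^\ell-1)\le|\eta_*|\le1.018\,(e^\ell-1),
\end{equation}
and Eq.~(\ref{eta}) forces $\ell<2.15$.

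Such a layer is too thin to begin at a zero of $\Phi$. Indeed, $\Phi(\tau_2)=0$ implies $\re[(1-w_*)/\eta_*]\le5a/4$. With Eqs.~(\ref{wsmall}) and (\ref{eta}) this gives
\begin{equation}
\re\eta_*\le\left(\tfrac54a|\eta_*|+0.04\right)|\eta_*|\le0.1025\,|\eta_*| .
\end{equation}
Since $0.1025\times1.018+0.018<1/8$, Eqs.~(\ref{ric}) and (\ref{etasize}) would then require
\begin{equation}\label{last}
\int_0^\ell e^\tau\left(\cos x\tau-\tfrac18\right)d\tau<0 .
\end{equation}
On $[0,2.15]$ the integrand changes sign once, from positive to negative. The integral is thus positive for all $0<\ell\le2.15$ if it is positive at $\ell=2.15$. There it is smallest for $x=0.955$, and equals
\begin{equation}
\frac{e^\ell(\cos x\ell+x\sin x\ell)-1}{1+x^2}-\frac{e^\ell-1}{8}>1.19-0.95>0 .
\end{equation}
This contradicts Eq.~(\ref{last}), and we have proved the following.

\begin{quote}
(ii) {\it For one material with $|g|^2\le a/4$, every optimal regenerator is a single homogeneous slab at full density. Thus $P_{\max}=P_{\rm slab}$, and its value is found by maximizing the squared modulus of Eq.~(\ref{slab}) over $\ell$.}
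\end{quote}

This holds for arbitrarily small $a$, and hence also for dilute media, in which a kaon could cross many periods without being absorbed. In that regime it is the $K_L$ width, through the term $0.19$ in Eq.~(\ref{pay}), that excludes a second layer.

For several materials we add the condition
\begin{equation}\label{condB}
\beta\le30\,(1-2.74\,\theta)\,r .
\end{equation}
If $j$ is a material with the largest ratio $|g_j|/a_j$, then $\beta/r\le1+(\gamma+\frac12)/a_j$. Eq.~(\ref{condB}) therefore holds whenever this material has $a_j\ge0.06$. For $\theta\le0.04$ it is enough that $a_j\ge0.02$.

We show that Eq.~(\ref{condB}) excludes the second alternative in (b). Integrating the equation for $y$ backwards from $T$, and using $|v|\le\ve$, we find
\begin{equation}
\left|M(\tau)-y(T)e^{-\lambda(T-\tau)}\right|\le(\sqrt3+1)\ve<2.74\,\ve .
\end{equation}
Suppose that the second alternative holds for some material. Since $h\ge1/\beta$ at $\tau_1$ and $\tau_2$, the function $h_0=\re[\zeta y(T)e^{-\lambda(T-\tau)}]$ satisfies
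\begin{equation}\label{h0}
h_0(\tau_1),\ h_0(\tau_2)\ \ge\ \frac{1-2.74\,\theta}{\beta}\ \ge\ \frac{1}{30r},
\end{equation}
and it is negative somewhere in between. It therefore crosses zero upwards at some $\tau_0\in(\tau_1,\tau_2)$. Thus $h_0=Re^{\tau-\tau_0}\sin x(\tau-\tau_0)$, with $0<R\le|y(T)|\le1/|\cA|$. For $\tau<\tau_0$ this function is largest at $x(\tau_0-\tau)=\pi+\phi$. Eqs.~(\ref{num}) and (\ref{two}) then give
\begin{equation}
h_0(\tau_1)\le R\,e^{-(\pi+\phi)/x}\sin\phi<\frac{1}{86\times0.36\,r}<\frac{1}{30r},
\end{equation}
which contradicts Eq.~(\ref{h0}).

Each set $I_j=\{\tau:\Phi_j\ge0\}$ with $j\ge1$ is therefore an interval, possibly empty, and $\Phi_j>0$ in its interior. In particular, there is no gap anywhere between two layers of the same material. Suppose now that materials $j,k,j,k$ occur in this order, not necessarily in adjacent layers. Then $\Phi_j-\Phi_k$ has three zeros separating these four layers. The first two lie between the two $j$ layers and so belong to $I_j$. The third lies between the two $k$ layers. There $\Phi_j=\Phi_k\ge0$, so it also belongs to $I_j$. Since $h>0$ on $I_j$, this contradicts (a). Finally, a sequence of $n$ symbols with no equal neighbours and no subsequence $jkjk$ has length at most $2n-1$ \cite{DS}. We arrive at the third result.

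\begin{quote}
(iii) {\it For $n$ materials obeying Eqs.~(\ref{condA}) and (\ref{condB}), every optimal regenerator consists of at most $2n-1$ pure layers at full density, possibly with gaps. No gap lies between two layers of the same material, and no two materials occur in the order $jkjk$. In particular, a stack with two or more periods is never optimal.}
\end{quote}

For two such materials, every periodic stack of the kind studied in ref.~\cite{ABK} with more than one period is strictly inferior to a regenerator with at most three layers. This holds whatever the thicknesses of its layers.

The sequence of layers can be found explicitly when all $g_j$ have the same phase factor $\zeta$. This is the case when a single Regge exchange dominates $f-\bar f$. All materials then share the same function $h$, and Eq.~(\ref{ends}) becomes
\begin{equation}\label{hends}
h(0)=h_{\rm in}\equiv\min_{j\ge1}\frac{a_j+\gamma}{|g_j|},\qquad
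h(T)=h_{\rm out}\equiv\min_{j\ge1}\frac{1+a_j+\gamma}{|g_j|}.
\end{equation}
Both values exceed $1/\beta$. For a material with $|g_j|/a_j=\beta$, the interval $I_j$ is therefore the whole of $[0,T]$. Thus $h>1/\beta$ everywhere and there are no gaps. The local strength $|g(\tau)|$ is the slope, at $h=h(\tau)$, of the convex function $\max_{j\ge0}(|g_j|h-a_j)$. It can be written as
\begin{equation}\label{cake}
|g(\tau)|=\sum_\nu B_\nu\,\Theta\big(h(\tau)-h^{(\nu)}\big),\qquad B_\nu>0,
\end{equation}
where $\Theta$ is the step function and the $h^{(\nu)}$ are the corners of that convex function.

It remains to show that $h$ increases. Let $Q=\im(\zeta M/\lambda)$ and $\vartheta=\arg(\zeta D)$. Eq.~(\ref{size}) gives $|D/M-1|\le\frac12$, so $\vartheta$ differs from $\arg(\zeta M)$ by at most $\pi/6$. The two angles agree at $\tau=0$. Hence $\vartheta$ decreases strictly within $(-2\pi/3,\pi/2)$, and
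\begin{equation}
Q'=|D|\sin\vartheta,\qquad h'=|\lambda D|\cos(\vartheta-\phi).
\end{equation}
The imaginary part of $\int_0^Tw'\,d\tau=1$ is the sum rule
\begin{equation}\label{sum}
\int_0^T|g|\,Q'\,d\tau=0 .
\end{equation}
It requires $\vartheta(0)>0$, since otherwise $Q'<0$ for all $\tau>0$. Hence $h_\perp(0)>0$.

Suppose that $\vartheta$ reaches $\phi-\pi/2$ at some $\tau_*\le T$. Then $h$ increases before $\tau_*$ and decreases after it. At $\tau_*$ the phase of $\zeta D/\lambda$ is $2\phi-\pi/2$, which is negative because $x<1$. Using $M=D+2v$ and $h(0)>4\ve$, we obtain
\begin{equation}
Q(\tau_*)\le\frac{2\ve}{|\lambda|}<\frac{4\ve x}{|\lambda|^2}<\frac{xh(0)+h_\perp(0)}{|\lambda|^2}=Q(0).
\end{equation}
The function $Q$ first rises and then falls, with its maximum before $\tau_*$. It follows that $Q(\tau_-)>Q(\tau_+)$ whenever $0\le\tau_-<\tau_*\le\tau_+\le T$. Every non-empty set $\{h>h^{(\nu)}\}$ is an interval with end points of this kind. By Eq.~(\ref{cake}), the integral in Eq.~(\ref{sum}) would then be negative, which is impossible. We conclude that $\vartheta>\phi-\pi/2$, and so $h'>0$, on all of $[0,T]$.

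\begin{quote}
(iv) {\it Let the materials obey Eqs.~(\ref{condA}) and (\ref{condB}) and have a common regeneration phase. Then every optimal regenerator is free of gaps. Its layers are exactly the materials that successively maximize $|g_j|h-a_j$, on intervals of positive length, as $h$ runs from $h_{\rm in}$ to $h_{\rm out}$. Each occurs once, in order of increasing $|g_j|$. A single slab is optimal if and only if one material attains both minima in Eq.~(\ref{hends}).}
\end{quote}

The order of the layers is thus known without solving the evolution equation, and only their thicknesses remain to be optimized. The front layer is the material that regenerates most for a given loss of $K_L$ mesons. Towards the exit it pays to use stronger materials, because the $K_S$ mesons already produced are decaying.

Let us finally compare the assumptions with data. Measurements on nuclei from carbon to lead above 20~GeV/$c$ \cite{Gsponer} are described by
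\begin{equation}\label{scal}
\sigma_T=23.5\,A^{0.840}\ {\rm mb},\qquad |f-\bar f|=1.13\,A^{0.758}p_K^{0.386}\ {\rm fm},
\end{equation}
where $A$ is the atomic weight and $p_K$ is in GeV/$c$. We follow ref.~\cite{Quinn} in using these laws down to a few GeV/$c$, with the common Regge phase $\arg(f-\bar f)=-0.693\pi$. For aluminum (2.70~g/cm$^3$) and tungsten (19.3~g/cm$^3$), Eq.~(\ref{ag}) gives
\begin{equation}
a_{\rm Al}=0.122\,p_K,\quad |g_{\rm Al}|=0.0555\,p_K^{0.386},\quad
a_{\rm W}=0.641\,p_K,\quad |g_{\rm W}|=0.249\,p_K^{0.386}.
\end{equation}
Then $\theta=0.11\,p_K^{-0.228}$ and $a_{\rm Al}>0.06$, so both of our conditions hold over this whole range. The first minimum in Eq.~(\ref{hends}) is always attained by aluminum. The second is attained by tungsten below about 37~GeV/$c$, and by aluminum above it. Below this momentum, one layer of aluminum followed by one layer of tungsten, with suitable thicknesses, is strictly better than every slab, mixture or longer stack of the two metals. Above it, a single aluminum slab is optimal. The position of the crossover is only as accurate as Eq.~(\ref{scal}).

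These laws do not apply at the $\phi$-factory momentum of 110~MeV/$c$ considered in ref.~\cite{ABK}. For a single material, however, Eq.~(\ref{condA}) reads $|f-\bar f|^2\le p_K^2\sigma_T/(16\pi^2N\Lambda)$. At that momentum the right-hand side exceeds $5.1\,\sigma_T$ for either metal. If only the partial waves with $l\le3$ contribute, unitarity and the Cauchy--Schwarz inequality give $|f-\bar f|^2\le16\sigma_T/\pi<5.1\,\sigma_T$, and (ii) applies whatever the phase shifts are. We have not checked the conditions for the aluminum--tungsten pair with the low-energy amplitudes used in ref.~\cite{ABK}. We also do not claim that the constants in Eqs.~(\ref{condA}) and (\ref{condB}), or the bound $2n-1$, are the best possible.

\medskip
In conclusion, we have optimized coherent kaon regeneration over all matter profiles, to all orders in the regeneration amplitude. Under Eq.~(\ref{condA}), the absence of a large enhancement, seen in ref.~\cite{ABK} for particular periodic stacks, holds for every regenerator. The gain over the best slab is below a factor of 3.1, and for one material there is no gain at all. With several materials layering can help, but under Eq.~(\ref{condB}) the optimum never repeats a pair of layers. For a common regeneration phase it is a graded stack, whose sequence of materials follows directly from their densities, total cross sections and regeneration amplitudes.

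\end{document}
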